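\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
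\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ii}{\mathrm i}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\LY}{\mathrm{LY}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Edge universality for deformed sparse random matrices]{Optimal local law and edge universality for deformed sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $H=W+V$, where $W$ is a real symmetric sparse random matrix with sparsity parameter $q$ and $V$ is a diagonal matrix satisfying the usual stability condition. For all $q\ge(\log N)^{C_0}$, we prove a local law with the optimal error $(\log N)^C/(N\eta)$ with respect to an explicit random measure. We deduce optimal rigidity and Tracy--Widom fluctuations around the random edge. After deterministic centering, the largest eigenvalue is asymptotically a sum of three independent terms: a Tracy--Widom variable and two Gaussians, which come from the sparsity and from $V$. This confirms predictions of Lee and Yeo. For $V=0$, it extends the edge universality theorem of Huang and Yau from polynomial to polylogarithmic sparsity.
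\end{abstract}

\maketitle

\section{Introduction}

We study \emph{deformed sparse random matrices}
\[
H=W+V .
\]
Here $W$ is an $N\times N$ real symmetric sparse random matrix with sparsity parameter $q$, and $V$ is a bounded real diagonal matrix, into which any coupling constant is absorbed. The main example of $W$ is the centered and normalized adjacency matrix of the Erd\H os--R\'enyi graph $G(N,p)$, for which $q=\sqrt{Np}$. When $q\to\infty$, the eigenvalue distribution of $H$ is approximated by Pastur's deformed semicircle law \cite{Pas}. This approximation is too crude for individual eigenvalues. Sparsity moves the spectrum by a deterministic amount of order $q^{-2}$ and by a random amount of order $N^{-1/2}q^{-1}$, and for small $q$ both exceed the Tracy--Widom scale $N^{-2/3}$.

For $V=0$ and $q\ge N^\delta$, these effects are well understood. Huang and Yau \cite{HY} proved optimal rigidity with respect to a random measure, and Tracy--Widom fluctuations around its edge. For $V\neq0$, the best result known to us is due to Lee and Yeo \cite{LY}. For $q\ge N^\delta$, they compared $g(z)=N^{-1}\Tr(H-z)^{-1}$ with the Stieltjes transform $m_\LY$ of a refined deformed semicircle law, and showed that
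\begin{equation}\label{eq:LY}
|g(z)-m_\LY(z)|\le N^\epsilon\Big(\min\Big\{\frac1{q^{3/2}}+\frac1{N^{1/4}q^{1/2}},\frac1{q^2\sqrt{\kappa+\eta}}\Big\}+\frac1{N\eta}\Big).
\end{equation}
Here $z=E+\ii\eta$ and $\kappa$ is the distance from $E$ to the edges. Their estimates locate the extreme eigenvalues on the scale $N^{-2/3}$ when $q\ge N^{2/9}$. They predicted that the error can be reduced to $q^{-2}+(N\eta)^{-1}$, and that the eigenvalue fluctuations split into three components. They also pointed out that it is unclear how to build a random equilibrium measure when $V\ne0$.

We resolve these questions for all $q\ge(\log N)^{C_0}$. We construct a random measure for which the error in the local law is $(N\eta)^{-1}$, up to logarithms (Theorem \ref{thm:local}). It follows that \eqref{eq:LY} holds with the error $q^{-2}+(N\eta)^{-1}$ (Theorem \ref{thm:LY}). We then prove optimal rigidity (Theorem \ref{thm:rigid}), edge universality (Theorem \ref{thm:TW}), and the three-component description of the largest eigenvalue (Theorem \ref{thm:three}). For $q=N^{o(1)}$, these results appear to be new even when $V=0$. Edge universality in that regime is raised as an open question by Henheik and Knowles \cite[Remark 1.6]{HeK}.

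The proof has two main ingredients. First, we start from an exact identity for the diagonal resolvent entries whose leading part is the cavity equation on a tree, with the realized weights $W_{ij}^2$. This yields all the random corrections at once. Second, we measure the derivatives in the cumulant expansion in the Schur multiplier norm. Whole families of terms are then bounded by the operator norm of the resolvent, and the expansion can be carried to logarithmic order. A single estimate, Proposition \ref{prop:main}, gives both the local law and the microscopic loop equations at the edge.

We do not optimize $C_0$. In particular, we do not reach the scale $q^2\asymp\log N$, at which outliers appear \cite{ADK}. We also treat only centered $W$.

\subsection{Related works}
For $V=0$, the local law and edge universality for $q\gg N^{1/3}$ are due to Erd\H os, Knowles, Yau and Yin \cite{EKYY1,EKYY2}. Lee and Schnelli \cite{LS18} reached $q\gg N^{1/6}$ by introducing recursive moment estimates. The Gaussian fluctuation of the edge was found in \cite{HLY} and extended to $q\ge N^\delta$ in \cite{HK}. Random corrections of all orders were constructed in \cite{Le} and used in \cite{HY}. From these works we borrow the ideas of a random self-consistent equation and of repeatedly expanding the terms with one off-diagonal resolvent entry. In the bulk, an optimal local law and universality for $G(N,p)$ with polylogarithmic $Np$ were proved in \cite{HeK} by a different method.

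For deformed Wigner matrices, the local law and edge universality were obtained in \cite{LS13,LS15}, and the cumulant method was developed in \cite{HKR}. Cavity equations are a standard tool in the physics of sparse matrices; see \cite{RPKT}. To identify the limit at the edge, we use the recent characterization of the Airy process by loop equations due to Bourgade and Huang \cite{BH}, which we state as Theorem \ref{thm:BH}. The local laws and rigidity do not depend on it.

\subsection{Organization of the paper}
Section \ref{sec:def} contains the model and the results. Sections \ref{sec:prelim} and \ref{sec:primary} collect deterministic tools and a priori estimates. The main expansion is carried out in Section \ref{sec:exp}. We apply it to the local laws in Section \ref{sec:local} and to the eigenvalues in Section \ref{sec:eig}. The proofs of the stability bounds and of the weak local law are in the appendices.

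\subsection{Notations}
We write $\cL=\log N$ and $\av A=N^{-1}\Tr A$. Vectors are identified with diagonal matrices, so products of vectors are entrywise, and we set $\|v\|_p=\av{|v|^p}^{1/p}$. For matrices, $\|A\|$ is the operator norm, $\|A\|_{\rm HS}$ is the Hilbert--Schmidt norm and $\odot$ is the entrywise product.

Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the parameters $c_1$ and $\varpi$ below. They do not depend on $C_0$, which is chosen last. We always take $N$ large. An event holds \emph{with high probability} if, for each fixed $D$, its probability is at least $1-N^{-D}$ for large $N$. We write $A\prec B$ or $A=O_\prec(B)$ for $|A|\le\cL^CB$. For random quantities, this is meant on the event $\cG$ of Section \ref{sec:primary} unless we say otherwise.

\section{Definition and main results}\label{sec:def}

\subsection{Definition of the model}

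\begin{definition}[Sparse random matrices]\label{def:W}
The matrix $W$ is real symmetric with zero diagonal. The entries $(W_{ij})_{i<j}$ are i.i.d.\ and satisfy
\[
\E W_{ij}=0,\qquad \E W_{ij}^2=\frac1N,\qquad \E|W_{ij}|^k\le\frac{(c_1k)^{c_1k}}{Nq^{k-2}}\quad(k\ge3),
\]
where $\cL^{C_0}\le q\le N^{1/2}$. We denote their cumulants by $\cC_k$ and put $s^{(4)}=Nq^2\cC_4$.
\end{definition}

\begin{assumption}[Stability]\label{ass:V}
The matrix $V$ is deterministic, real and diagonal. There are a constant $\varpi\in(0,1)$ and a compact interval $I\subset[-1/\varpi,1/\varpi]$ containing all $V_i$ such that
\[
\av{|V-\omega|^{-2}}\ge1+\varpi\qquad\text{for all $\omega\in\C$ with }\dist(\omega,I)=\varpi .
\]
\end{assumption}

\begin{remark}\label{rem:V}
This is a quantitative form of \cite[Assumption 2.5]{LY}, and it holds for $V=0$. Suppose that a compactly supported law $\nu$ satisfies $\int|v-\omega|^{-2}\,d\nu(v)>1$ on the convex hull $I$ of its support. By lower semicontinuity, the integral exceeds $1+2\varpi$ on the $\varpi$-neighborhood of $I$ for some $\varpi>0$. Assumption \ref{ass:V} therefore holds if the empirical measure of $V$ tends to $\nu$ and $\max_i\dist(V_i,I)\to0$. By Hoeffding's inequality, it holds with high probability for i.i.d.\ $V_i$ with law $\nu$. It is also stable under small changes of $V$, so a nonzero diagonal of $W$ can be absorbed into $V$ by conditioning.
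\end{remark}

We denote the eigenvalues of $H$ by $\mu_1\le\dots\le\mu_N$, and set $G=(H-z)^{-1}$ and $g=\av G$. We also put
\[
R_i(\omega)=\frac1{V_i-\omega},\qquad U_r=\{\omega\in\C:\dist(\omega,I)>r\},\qquad U=U_{\varpi/4}.
\]
Let $\omega_e>\max I$ be the solution of $\av{R^2}=1$. The upper edge of the deformed semicircle law is $L_{\rm fc}=\omega_e-\av{R(\omega_e)}$. We will need the constants
\begin{equation}\label{eq:A}
A=\av{(\omega_e-V)^{-3}},\qquad B=\av{(\omega_e-V)^{-4}}.
\end{equation}

\subsection{The random equilibrium measure}
Let
\[
\varphi(t)=\tfrac12\big(\sqrt{1+4t}-1\big)=t-t^2+2t^3-\cdots .
\]
If the nonzero entries of $W$ form a tree, then $(V_i-z)G_{ii}=1+\sum_j\varphi(W_{ij}^2G_{ii}G_{jj})$ for large $|z|$. We separate the mean of the weights by setting
\[
X_{ij}=W_{ij}^2-N^{-1}\quad(i\ne j),\qquad X_{ii}=0 .
\]
To leading order, the mean shifts $z$ to $\omega=z+g$. This leads to the system
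\begin{equation}\label{eq:x}
x_i=R_i(\omega)\Big(1+\sum_j\varphi(X_{ij}x_ix_j)\Big),\qquad 1\le i\le N .
\end{equation}
It has a unique formal solution $\sum_{m\ge0}x^{(m)}$ in which $x^{(m)}$ is homogeneous of degree $m$ in $X$. The first terms are $x^{(0)}=R$ and
\begin{equation}\label{eq:x12}
x^{(1)}_i=R_i^2\sum_jX_{ij}R_j,\qquad
x^{(2)}_i=R_i^3\Big(\sum_jX_{ij}R_j\Big)^2+R_i^2\sum_{j,k}X_{ij}R_j^2X_{jk}R_k-R_i^3\sum_jX_{ij}^2R_j^2 .
\end{equation}
With $K=\lceil\cL\rceil$, we define
\begin{equation}\label{eq:F}
x(\omega)=\sum_{m=0}^Kx^{(m)}(\omega),\qquad F(\omega)=\av{x(\omega)},\qquad \bar F(\omega)=\E F(\omega).
\end{equation}

In the rest of this section we assume Definition \ref{def:W} and Assumption \ref{ass:V}. The constants $C_0$ and $C_*$ are sufficiently large and depend only on $c_1$ and $\varpi$.

\begin{proposition}\label{prop:measure}
With high probability, the equation
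\[
\wt m(z)=F(z+\wt m(z)),\qquad z\in\C^+,
\]
has a solution that is the Stieltjes transform of a probability measure $\wt\rho$. This measure is supported on an interval $[\wt L_-,\wt L_+]$, and its density is comparable to the square root of the distance to $\wt L_\pm$. The function $\bar F$ defines a deterministic measure in the same way. Its upper edge $L$ satisfies
\[
L=L_{\rm fc}+s^{(4)}Aq^{-2}+O(\cL^{C_*}q^{-4}+N^{-1}),
\]
and $|\wt L_+-L|\le\cL^{C_*}N^{-1/2}q^{-1}$ with high probability.
\end{proposition}

\subsection{Main results: Local laws}
Let $E_0=7+1/\varpi$ and
\[
\cD=\{E+\ii\eta:\ |E|\le E_0,\ \cL^{C_0}/N\le\eta\le3\}.
\]

\begin{theorem}[Optimal averaged local law]\label{thm:local}
Let $b$ be a deterministic vector with $\|b\|_\infty\le1$. With high probability, for all $z\in\cD$,
\[
|g(z)-\wt m(z)|+\big|\av{bG(z)}-\av{b\,x(z+\wt m(z))}\big|\le\frac{\cL^{C_*}}{N\eta}.
\]
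\end{theorem}

The function $m_\LY$ of \cite[Proposition 2.11]{LY} solves $m_\LY=F_\LY(z+m_\LY)$, where
\[
F_\LY=\big\langle R/(1-s^{(4)}q^{-2}R^2)\big\rangle .
\]

\begin{theorem}[Local law for the refined deformed semicircle law]\label{thm:LY}
With high probability, for all $z\in\cD$,
\[
|g(z)-m_\LY(z)|\le\cL^{C_*}\Big(\frac1{q^2}+\frac1{N\eta}\Big).
\]
\end{theorem}

Theorem \ref{thm:LY} implies \eqref{eq:LY}. Its term $q^{-2}$ cannot be dropped. Indeed, by \eqref{eq:Fexp} below, for fixed $z$ and $q\le N^{1/2-\delta}$ we have $\wt m-m_\LY=-s^{(4)}q^{-2}\av{R(z+m_\LY)^3}+o(q^{-2})$ with high probability.

\subsection{Main results: Eigenvalue behaviors}
Define $\wt\gamma_k\in[\wt L_-,\wt L_+]$ by $\wt\rho((-\infty,\wt\gamma_k])=k/N$.

\begin{theorem}[Optimal rigidity]\label{thm:rigid}
With high probability, for all $1\le k\le N$,
\[
|\mu_k-\wt\gamma_k|\le\cL^{C_*}N^{-2/3}\min\{k,N+1-k\}^{-1/3}.
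\]
\end{theorem}

\begin{theorem}[Edge universality]\label{thm:TW}
For each fixed $k$, the vector
\[
A^{-1/3}N^{2/3}\big(\mu_N-\wt L_+,\dots,\mu_{N+1-k}-\wt L_+\big)
\]
converges in distribution to the $k$ largest points of the $\mathrm{Airy}_1$ process. In particular, its first coordinate converges to the GOE Tracy--Widom law.
\end{theorem}

In the last result we also allow \emph{random} $V$. By this we mean that $V_i=\lambda v_i$, where $\lambda=\lambda_N\ge0$ is bounded and the $v_i$ are i.i.d., independent of $W$, with a fixed nondegenerate compactly supported law. We assume that the law of $V_1$ satisfies Assumption \ref{ass:V}. In this case $\omega_e$, $A$ and $B$ are defined by averaging over that law, and the expectation in $\bar F$ includes $V$. Put
\[
\sigma_{\rm TW}^2=\frac{A^{2/3}}{N^{4/3}},\qquad \sigma_W^2=\frac{s^{(4)}(A^2+B)}{Nq^2},\qquad \sigma_V^2=\frac1N\Var\frac1{V_1-\omega_e},\qquad \sigma^2=\sigma_{\rm TW}^2+\sigma_W^2+\sigma_V^2 .
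\]
Thus $\sigma_V=0$ for deterministic $V$, and $\sigma_V$ is of order $\lambda N^{-1/2}$ for random $V$.

\begin{theorem}[Three components]\label{thm:three}
Let $V$ be deterministic or random, and suppose that $s^{(4)}$ is bounded below by a positive constant. Let $\xi$ have the GOE Tracy--Widom law and let $\zeta,\zeta'$ be standard Gaussians, all three independent. Then the L\'evy distance between the laws of
\[
\frac{\mu_N-L}{\sigma}\qquad\text{and}\qquad\frac{\sigma_{\rm TW}\,\xi+\sigma_W\,\zeta+\sigma_V\,\zeta'}{\sigma}
\]
tends to zero.
\end{theorem}

Hence the potential dominates exactly when $\lambda\gg\max\{q^{-1},N^{-1/6}\}$. With the centering $L$, this removes the condition $\lambda\gg N^{1/2}q^{-3}$ from \cite[Theorem 2.18]{LY}. The corresponding results at the lower edge follow by considering $-H$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equilibrium measures and stability bounds}
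In this subsection, $F$ denotes a general analytic function on $U$. We call it \emph{regular} if $F(\bar\omega)=\overline{F(\omega)}$, if $F(\omega)=-1/\omega+O(|\omega|^{-2})$ at infinity, and if $\sup_U|F-\av R|\le\epsilon_0$. Here $\epsilon_0=\epsilon_0(\varpi)>0$ is a small constant. We write $J(\omega)=\omega-F(\omega)$. The next two lemmas are proved in Appendix \ref{app:stab}.

\begin{lemma}\label{lem:measure}
Let $F$ be regular. There is a probability measure $\rho_F$ whose Stieltjes transform $m_F$ satisfies $\omega_F(z):=z+m_F(z)\in U_\varpi$ and $m_F=F(\omega_F)$. It has the following properties.
\begin{enumerate}
\item Its support is $[L_-,L_+]\subset[-E_0+2,E_0-2]$, where $L_\pm=J(\omega_\pm)$ and $\omega_\pm$ are real critical points of $J$ on either side of $I$. With $\kappa=\min_\pm|E-L_\pm|$, its density at $E\in[L_-,L_+]$ is $\asymp\sqrt\kappa$.
\item Let $|E|\le E_0$, $0<\eta\le3$ and $\alpha=\sqrt{\kappa+\eta}$. Then $|J'(\omega_F)|\asymp\alpha$, $|\omega_F-\omega_\pm|\lesssim|z-L_\pm|^{1/2}$ and $\Im m_F\lesssim\alpha$. If $\alpha\le c$, then $|J''(\omega_F)|\asymp1$. If $E\notin[L_-,L_+]$, then $\Im m_F\lesssim\eta/\alpha$.
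\item If $F_1$ is also regular and $\sup_U|F_1-F|\le\epsilon$, then its critical point is $\omega_++O(\epsilon)$ and its upper edge is $\omega_+-F_1(\omega_+)+O(\epsilon^2)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:stab}
Let $F$ be regular and let $z$ be as in Lemma \ref{lem:measure}(2). Put $\Lambda=|\omega-\omega_F(z)|$ and $P=J(\omega)-z$. There is a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item If $\Lambda\le c_0\min\{\alpha,1\}$, then $|P|\gtrsim\alpha\Lambda$.
\item Fix $E$, and let $\omega$ and $\beta$ be continuous functions of $\eta\in[\eta_0,3]$. Assume that $\Im\omega(3)\ge3$ and that $\beta$ is positive, nonincreasing and smaller than a small constant. If
\[
|P|\le\beta(\alpha+\Lambda+\beta)
\]
holds at $\eta=3$ and wherever $\Lambda\le c_0$, then $\Lambda\lesssim\beta$ on $[\eta_0,3]$.
\end{enumerate}
\end{lemma}

\subsection{Resolvent identities and Schur multipliers}
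Let $G^{(i)}$ be the resolvent of $H$ with row and column $i$ removed, and let $g^{(i)}=N^{-1}\Tr G^{(i)}$. For $j,k\ne i$,
\begin{equation}\label{eq:res}
G_{jk}=G^{(i)}_{jk}+\frac{G_{ji}G_{ik}}{G_{ii}},\qquad G_{ij}=-G_{ii}\sum_{k\ne i}W_{ik}G^{(i)}_{kj},\qquad\frac1{G_{ii}}=V_i-z-\sum_{k,l\ne i}W_{ik}G^{(i)}_{kl}W_{li}.
\end{equation}
We also use the Ward identity $\sum_j|G_{ij}|^2=\Im G_{ii}/\eta$.

The Schur multiplier norm of a matrix $M$ is $\|M\|_\gamma=\sup\{\|M\odot M'\|:\|M'\|\le1\}$. The definition gives
\begin{equation}\label{eq:schur}
\max_{ij}|M_{ij}|\le\|M\|_\gamma,\qquad\|M\odot M'\|_\gamma\le\|M\|_\gamma\|M'\|_\gamma,\qquad\Big|\sum_{ij}M_{ij}M'_{ij}\Big|\le N\|M\|_\gamma\|M'\|.
\end{equation}
A classical inequality \cite[Section 5.5]{HJ} states that
\begin{equation}\label{eq:factor}
M_{ij}=\sum_ka_{ik}a'_{jk}\quad\Longrightarrow\quad\|M\|_\gamma^2\le\max_i\sum_k|a_{ik}|^2\cdot\max_j\sum_k|a'_{jk}|^2 .
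\end{equation}
In particular, $\|M\|_\gamma$ is at most the largest Euclidean norm of a row of $M$, and $\|(a_ia_j')\|_\gamma\le\|a\|_\infty\|a'\|_\infty$. Deleting the diagonal of a matrix at most doubles $\|\cdot\|$ and $\|\cdot\|_\gamma$.

\subsection{Outline of proof}
We must show that $P=g-F(z+g)$ is small. The diagonal of $G$ solves \eqref{eq:x} at $\omega=z+g$ up to an explicit error. Linearizing the system expresses $P$ as a weighted average of this error, with weights that are polynomials in $X$. We then compute $\E[P\Phi]$ for a general test function $\Phi$ by the cumulant expansion.

Terms in which a derivative falls on $\Phi$ are bounded by \eqref{eq:schur}. The weights are even in each entry of $W$, so their odd derivatives contain a factor $W_{ij}$ and are negligible. Their even derivatives give terms of a single type, which reproduces itself with a gain of $\cL^C/q$ when expanded again. Taking for $\Phi$ a normalized power of $P$ gives the local law. Taking a product of rescaled Stieltjes transforms gives the loop equations.

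\section{Primary estimates}\label{sec:primary}

\subsection{Weak estimates}
Let $\omega_0(z)$ be the function $\omega_F$ of Lemma \ref{lem:measure} for $F=\av R$. We use the control parameters
\[
\psi=\frac1q+\frac1{\sqrt{N\eta}},\qquad\Psi^2=\frac{\Im g+\eta}{N\eta}\ge\frac1N .
\]
The following lemma is a version of \cite[Lemma 4.1]{LY} with logarithmic losses. Its standard proof is in Appendix \ref{app:weak}.

\begin{lemma}[Weak local law]\label{lem:weak}
There is a constant $C_1$ such that, with probability at least $1-e^{-\cL^{10}}$, we have $\max_{ij}|W_{ij}|\prec1/q$, $\|W\|\le5$, and
\[
\max_{ij}|G_{ij}-\delta_{ij}R_i(\omega_0(z))|\le\cL^C\psi^{1/2}\le\cL^{-1}\qquad\text{for all }|E|\le E_0,\ \cL^{C_1}/N\le\eta\le3 .
\]
\end{lemma}

Consider this event. Taking $\eta=\cL^{C_1}/N$ shows that the normalized eigenvectors $\mathbf u_k$ satisfy $|\mathbf u_k(i)|^2\prec1/N$. Hence $\Im G_{ii}\prec\Im g$. A dyadic decomposition of the spectrum gives $N^{-1}\sum_k|\mu_k-z|^{-1}\lesssim\cL$ for $z\in\cD$. Write $\omega=z+g$. By \eqref{eq:factor} and the Ward identity, for $z\in\cD$ and $\|b\|_\infty\le1$,
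\begin{equation}\label{eq:apriori}
\begin{gathered}
\omega\in U_{3\varpi/4},\qquad|G_{ii}|\asymp1,\qquad G_{ij}-\delta_{ij}R_i(\omega)\prec\psi^{1/2},\qquad\|G\|_\gamma\prec1,\\
\frac1N\sum_j|G_{ij}|^2+\frac1N\|GbG\|_\gamma+|g-g^{(i)}|\prec\Psi^2 .
\end{gathered}
\end{equation}

\subsection{Definition and bounds on diagrams}
Fix a deterministic vector $b$ with $\|b\|_\infty\le1$. A \emph{diagram} $\Gamma$ consists of a finite multigraph, a list $(v_1,\dots,v_p)$ of \emph{roots} among its vertices, and a weight $\beta^v$ at each vertex $v$. We allow $p=0$ and repeated roots. Each weight is an entrywise product of copies of $b$ and $\varpi R(\omega)/8$, so $\|\beta^v\|_\infty\le1$ for $\omega\in U_{\varpi/8}$. The value of the diagram is
\[
\Gamma_{i_1\dots i_p}(\omega)=N^{-c(\Gamma)}\sum_\pi\prod_v\beta^v_{\pi(v)}\prod_{\text{edges }uv}X_{\pi(u)\pi(v)} .
\]
The sum is over all maps $\pi$ from the vertices to $\{1,\dots,N\}$ with $\pi(v_a)=i_a$, and $c(\Gamma)$ is the number of components without a root. We write $m=m(\Gamma)$ for the number of edges. The \emph{size} of $\Gamma$ is its total number of vertices, edges, roots and weight factors. All diagrams used below have size $O(\cL^3)$.

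\begin{lemma}\label{lem:diag}
Put $\varepsilon=\cL^C/q$ for a suitable $C$. With probability at least $1-e^{-\cL^{10}}$, the following holds for all diagrams of size at most $\cL^4$, all labels, and all $\omega\in U$.
\begin{enumerate}
\item We have $|\Gamma|\le\varepsilon^m$. If $\Gamma$ is viewed as a matrix in two of its labels, then $\|\Gamma\|_\gamma\le\varepsilon^m$.
\item If $\Gamma$ is connected and has no root, then
\[
|\E\Gamma|\le\varepsilon^m,\qquad|\Gamma-\E\Gamma|\le N^{-1/2}\varepsilon^m,\qquad|\Gamma-\Gamma^{[i]}|\le N^{-1}\varepsilon^m .
\]
Here $\Gamma^{[i]}$ is obtained by omitting the maps $\pi$ that take the value $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Isolated vertices contribute factors of modulus at most one, so we may assume that there are at most $2m$ vertices. Fix $\omega\in U_{\varpi/8}$ and an even integer $r\asymp\cL^{11}$. For $2\le k\le2mr$ we have
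\begin{equation}\label{eq:Xmom}
\E|X_{ij}|^k\le\cL^{Ck}N^{-1}q^{2-2k}\le N^{-1}(\cL^C/q)^k .
\end{equation}

Expand $\E|\Gamma|^r$, and group the labelings of the $r$ copies according to which vertices receive equal labels. There are at most $\cL^{Cmr}$ such partitions. A partition contributes only if each pair of labels that carries an edge carries at least two. Suppose that there are $e$ such pairs and that the quotient graph has $c'$ components without a root. Then there are at most $e+c'$ free labels, and $c'\le rc(\Gamma)$. By \eqref{eq:Xmom}, the partition contributes at most $N^{c'-rc(\Gamma)}(\cL^C/q)^{mr}$. Thus $\E|\Gamma|^r\le(\cL^C/q)^{mr}$. This argument uses only that the weights are deterministic and bounded by one.

Next, view $\Gamma$ as a matrix in the labels $i$ and $j$. If the component of the root labeled $j$ contains no other root, then $\Gamma_{ij}$ is the product of a diagram in $i$ and a diagram in $j$. Otherwise, $\sum_j|\Gamma_{ij}|^2$ is the value of a diagram with $2m$ edges. It is obtained by gluing $\Gamma$ and its complex conjugate along the roots and unrooting $j$, which creates no new rootless component. In both cases \eqref{eq:factor} bounds $\|\Gamma\|_\gamma$.

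Now let $\Gamma$ be connected and rootless. In the expansion of $\E|\Gamma-\E\Gamma|^r$, a term vanishes unless every copy shares a pair of labels with another copy. Hence $c'\le r/2$, and the same count gains a factor $N^{-r/2}$. By inclusion--exclusion over the vertices labeled $i$, the difference $\Gamma-\Gamma^{[i]}$ is $N^{-1}$ times a signed sum of at most $4^m$ rooted diagrams.

All these quantities are analytic in $U_{\varpi/8}\cup\{\infty\}$. By Cauchy's formula and the maximum principle, the moment bounds also hold for their suprema over $U$. We conclude by Markov's inequality and a union bound over $\exp(O(\cL^5))$ diagrams and labels.
\end{proof}

Let $\cG$ be the intersection of the events in Lemmas \ref{lem:weak} and \ref{lem:diag}. It depends on $b$, and its complement has probability at most $e^{-\cL^9}$. We write $\E_\cG$ for the expectation restricted to $\cG$. Since $\av{X^{2K}}$ is a diagram, and $\sum_jW_{ij}^2\le\|W\|^2$, we have
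\begin{equation}\label{eq:Xnorm}
\|X\|\prec\frac1q,\qquad\sum_j(W_{ij}^2+|X_{ij}|)\lesssim1,\qquad\sum_jX_{ij}^2\prec\frac1{q^2}.
\end{equation}

A \emph{$p$-root combination} is a finite sum $f=\sum c_\Gamma\Gamma$ of diagrams with $p$ roots and deterministic coefficients. We put $\tn f=\sum|c_\Gamma|\cL^{-m(\Gamma)}$. The following rules will be used throughout.

\begin{itemize}
\item[(D1)] On $\cG$, both $|f|$ and $\|f\|_\gamma$ are at most $\tn f$, uniformly in $\omega\in U$. If every diagram in $f$ has at least $m$ edges, they are at most $(\cL^C/q)^m\tn f$. Derivatives in $\omega\in U_{\varpi/2}$ are controlled by Cauchy's estimates.
\item[(D2)] Combinations are closed under products, and $\tn\cdot$ is submultiplicative. Equating two labels, or averaging over one label, does not increase $\tn\cdot$. Multiplication by $X_{ij}$, with or without a subsequent sum over $j$, multiplies it by at most $\cL^{-1}$.
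\item[(D3)] The derivative $\pd/\pd X_{jk}$ acts by deleting an edge and rooting its endpoints at $j$ and $k$. It multiplies $\tn\cdot$ by at most $\cL^C$, and it gives an extra factor $N^{-1}$ when $f$ has no root. Let $D_{jk}=2W_{jk}\,\pd/\pd X_{jk}$ be the derivative in $W_{jk}$ at fixed $\omega$. Since $W_{jk}^2=X_{jk}+N^{-1}$, for $l\le2\cL^2$ we have
\[
D_{jk}^lf=f_l\quad(l\text{ even}),\qquad D_{jk}^lf=W_{jk}f_l\quad(l\text{ odd}).
\]
Here $f_l$ is a combination with the additional labels $j,k$, and $\tn{f_l}\le\cL^{Cl}\tn f$. The size increases by $O(l)$.
\item[(D4)] The vector $x^{(m)}$ is a combination of connected one-root diagrams with $m$ edges and size $O(m+1)$, and $\sum|c_\Gamma|\le C^{m+1}$. Indeed, these sums are dominated by the Taylor coefficients of the solution of $y=(8/\varpi)(1-\varphi(-ty^2))$, which is analytic at $t=0$. In particular, $\tn x\lesssim1$ and $\|x-R\|_\infty\prec1/q$.
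\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
We have $\E x^{(1)}=0$. By \eqref{eq:x12},
\[
\E\av{x^{(2)}}=\E X_{12}^2\cdot\frac1N\sum_{i\ne j}R_i^3R_j^2,\qquad N\,\E X_{12}^2=\frac{s^{(4)}}{q^2}+\frac2N .
\]
In $\E\av{x^{(3)}}$, all three edges must carry the same pair, so this term is $O(q^{-4})$. Lemma \ref{lem:diag} and (D4) now give, uniformly on $U$,
\begin{equation}\label{eq:Fexp}
\begin{gathered}
\bar F=\av R+s^{(4)}q^{-2}\av{R^2}\av{R^3}+O(\cL^Cq^{-4}+N^{-1}),\\
F-\bar F=\av{x^{(1)}}+O_\prec(N^{-1/2}q^{-2}),\qquad\av{x^{(1)}}\prec N^{-1/2}q^{-1}.
\end{gathered}
\end{equation}
Thus $\bar F$ is regular, and $F$ is regular on $\cG$. The claims follow from Lemma \ref{lem:measure}, using $\av{R(\omega_e)^2}=1$.
\end{proof}

\subsection{Test functions}
Let $\ell=\lceil\cL^2\rceil$, and let $\pd_{ij}$ be the derivative in $W_{ij}=W_{ji}$. We call a smooth function $h$ of $W$ \emph{tame} if two bounds hold for $0\le l\le\ell+1$. First, $|\pd_{ij}^lh|\le(N+\|W\|)^{\cL^6}$ everywhere. Second, $|\pd^l_{ij}h|\le\cL^{C\ell}$ at every matrix obtained from one in $\cG$ by replacing $W_{ij}$ with a number of no larger modulus.

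All functions expanded below are tame. The first bound holds because $\|G\|$ and $\|R(z+g)\|_\infty$ are at most $1/\eta\le N$. For the second, note that such a replacement only changes the constants $C$ in \eqref{eq:apriori} and in the bound $|\Gamma|\le\varepsilon^m$. This follows from the resolvent expansion and from Taylor's formula in $X_{ij}$. The derivative bounds proved below on $\cG$ therefore persist entrywise, and the sizes involved are at most $N^{C\cL}\le\cL^\ell$.

Since $\E\|W\|^k\le(Nk)^{Ck}$, the complement of $\cG$ contributes $O(e^{-\cL^2})$ to the expectation of a tame function. For tame $h$ we have the cumulant expansion
\begin{equation}\label{eq:cum}
\E[W_{ij}h]=\sum_{l=1}^\ell\frac{\cC_{l+1}}{l!}\E[\pd_{ij}^lh]+O(e^{-\cL^2}),\qquad\cC_2=\frac1N,\qquad|\cC_{l+1}|\le\frac{\cL^{Cl}}{Nq^{l-1}} .
\end{equation}
Indeed, the formula is exact for polynomials of degree $\ell$ in $W_{ij}$. After the Taylor polynomial at $W_{ij}=0$ is subtracted, each term is at most $(\cL^C/q)^\ell$ on $\cG$. Below, these remainders and the contributions of $\cG^c$ add up to less than $N^{-11}$, and we omit them in intermediate formulas.

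A superscript $[i]$ denotes a random variable that is independent of the $i$-th row of $W$. By truncation, we may always take it to be bounded by $\cL^{C\ell}$.

\begin{definition}
Let $M$ be a positive random variable. We call $M$ \emph{stable} if, for each $i$, there is $M^{[i]}$ with $M\asymp M^{[i]}\le\cL^{C\ell}$ on $\cG$. For a tame $\Phi$, we write $\Phi\in\cV(M)$ if, for each $i$, there is $\Phi^{[i]}$ with $|\Phi-\Phi^{[i]}|\prec M$, and if on $\cG$
\[
\big\|(\pd_{ij}^l\Phi)_{i\ne j}\big\|_\gamma\le\cL^{Cl}M\qquad(1\le l\le\ell).
\]
\end{definition}

These classes obey a chain rule, because $\|\cdot\|_\gamma$ is submultiplicative and the Fa\`a di Bruno formula of order $l\le\ell$ has at most $\cL^{Cl}$ terms. Namely, suppose that $Y_k\in\cV(\epsilon_k)$ for boundedly many $k$. Suppose also that
\[
|\pd^{\mathbf n}h(y)|\prod_k\epsilon_k^{n_k}\le\cL^{C|\mathbf n|}M\qquad\text{for }1\le|\mathbf n|\le\ell\text{ and }|y_k-Y_k|\prec\epsilon_k .
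\]
Then $h(Y)\in\cV(M)$.

From now on $\omega=z+g$, and $R$, $x$ and all combinations are evaluated at $\omega$ unless another argument is shown. Define
\[
P_b=\av{bG}-\av{bx},\qquad P=P_{\mathbf 1}=g-F(\omega).
\]

\begin{lemma}\label{lem:V}
For deterministic $\zeta\in U$, we have $\av{bx(\zeta)}\in\cV(1/N)$. For $z\in\cD$, the variables $\av{bG}$, $P_b$ and $F'(\omega)$ belong to $\cV(\Psi^2)$, and
\[
P\in\cV\big(|1-F'(\omega)|\Psi^2+\Psi^4+N^{-1}\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from (D3) and Lemma \ref{lem:diag}(2), and the bounds hold on $\cG$ uniformly in $\zeta$. The derivative $\pd_{ij}^l\av{bG}$ is $\pm l!$ times a sum of $2^l$ products. Each consists of one entry of $GbG/N$ and $l-1$ entries of $G$, all with indices in $\{i,j\}$. By \eqref{eq:schur} and \eqref{eq:apriori}, its $\gamma$-norm is at most $\cL^{Cl}\Psi^2$. By \eqref{eq:res}, removing row $i$ changes $\av{bG}$ by $O_\prec(\Psi^2)$.

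The remaining claims follow from $\pd_{ij}=D_{ij}+(\pd_{ij}g)\pd_\omega$. In a derivative of $P$, the term that is linear in the derivatives of $g$ and contains no $D_{ij}$ carries the factor $1-F'(\omega)$. Every other term contains $D_{ij}$ or two derivatives of $g$. Taylor's formula gives the same bound for the removal of a row.
\end{proof}

\section{Truncated cumulant expansion}\label{sec:exp}

\subsection{Statement of the estimate}

\begin{proposition}\label{prop:main}
Let $z\in\cD$ be deterministic and let $M_0,M_1$ be stable. Suppose that $\Phi\in\cV(M_1)$ and that $|\Phi|\le M_0$ on $\cG$. Then
\begin{equation}\label{eq:main}
\E[P_b\Phi]=\frac1N\E\big[\av{bR^3}\av{G^2}\Phi\big]-\frac1{N^2}\sum_{i\ne j}\E\big[b_iR_iG_{ij}\pd_{ij}\Phi\big]+\cE,
\end{equation}
where
\[
|\cE|\le\cL^C\,\E_\cG\Big[\big(\psi^{1/2}\Psi^2+N^{-1/2}\Psi\big)M_0+\big(\psi^{1/2}+\Im g+\eta\big)\frac{M_1}{N\eta}\Big]+N^{-10}.
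\]
In particular,
\begin{equation}\label{eq:crude}
|\E[P_b\Phi]|\prec\mathfrak E:=\E_\cG\Big[\Psi^2M_0+\frac{M_1}{N\eta}\Big]+N^{-10}.
\end{equation}
\end{proposition}

The bound \eqref{eq:crude} follows from \eqref{eq:main}, the inequality $|\av{G^2}|\le N\Psi^2$, and \eqref{eq:schur}. The rest of this section proves \eqref{eq:main}.

\subsection{Linearization of the cavity equation}
Write $a_i=G_{ii}$ and $y=a-x$. For $i\ne j$, put
\[
t_{ij}=\sum_{k\ne i,j}W_{ik}G^{(i)}_{kj},
\]
and let $t_{ii}=0$. Note that $t_{ij}$ does not depend on $W_{ij}$. The first two identities in \eqref{eq:res} give
\begin{equation}\label{eq:key}
G_{ij}=-a_it_{ij}-W_{ij}(a_ia_j-G_{ij}^2)\qquad(i\ne j).
\end{equation}
Let $G^\circ$ be the off-diagonal part of $G$. By \eqref{eq:key} and \eqref{eq:apriori},
\begin{equation}\label{eq:t}
|t_{ij}|\prec\psi^{1/2},\qquad\|t+a^{-1}G^\circ\|\prec1,\qquad\|t\|\prec\frac1\eta,\qquad\|t\|_{\rm HS}\prec N\Psi .
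\end{equation}
Define
\[
Z_i=\sum_jW_{ij}t_{ij},\qquad T_i=\sum_jW_{ij}^2t_{ij}^2,\qquad\Theta_i=|Z_i|^2+\sum_jW_{ij}^2|t_{ij}|^2,\qquad\Theta=\frac1N\sum_i\Theta_i .
\]
Let $\E_i$ denote the expectation over row $i$. Then
\begin{equation}\label{eq:Ei}
\E_i\Theta_i=\frac3{N^2}\sum_{k\ne l}|G^{(i)}_{kl}|^2\prec\Psi^2,\qquad\E_i(Z_i^2-T_i)=\frac1{N^2}\sum_{k\ne l}\big(G^{(i)}_{kl}\big)^2 .
\end{equation}
For a stable $M$, we may replace $M$ by $M^{[i]}$ and integrate over row $i$. This gives
\begin{equation}\label{eq:Theta}
\E_\cG[\Theta_iM]\prec\E_\cG[\Psi^2M].
\end{equation}

\begin{lemma}\label{lem:lin}
We have $\|y\|_2\prec\Theta^{1/2}+N^{-1}$. Moreover, there is a two-root combination $f$ of size $O(\cL^3)$, with $\tn f\lesssim1$ and $\|(f_{ij}-b_iR_i^2)_{ij}\|_\gamma\prec1/q$, such that
\[
P_b=\cS+\av{bR^3(Z^2-T)}+O_\prec(\psi^{1/2}\Theta+N^{-1}),\qquad\cS:=\frac1N\sum_{i\ne j}W_{ij}t_{ij}f_{ij}.
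\]
\end{lemma}

\begin{proof}
Put $h_{ij}=-W_{ij}G_{ij}$. Multiplying \eqref{eq:key} by $-W_{ij}$ gives $h_{ij}+h_{ij}^2=W_{ij}^2a_ia_j+a_iW_{ij}t_{ij}$. Since $h_{ij}$ is small, it equals $\varphi$ of the right-hand side. The identity $(H-z)G=1$ therefore reads
\[
(V_i-z)a_i=1+\sum_j\varphi(W_{ij}^2a_ia_j)+d_i,\qquad d_i:=\sum_j\big[\varphi(W_{ij}^2a_ia_j+a_iW_{ij}t_{ij})-\varphi(W_{ij}^2a_ia_j)\big].
\]
By Taylor's formula, \eqref{eq:t} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:d}
d_i=a_i\sum_j\varphi'(W_{ij}^2a_ia_j)W_{ij}t_{ij}-a_i^2T_i+O_\prec(\Theta_i/q),\qquad d_i=a_iZ_i+O_\prec(\psi^{1/2}\Theta_i^{1/2}).
\end{equation}

Let $\varphi_K$ be the Taylor polynomial of $\varphi$ of degree $K$, and set $\cT(v)_i=R_i\big(1+\sum_j\varphi_K(X_{ij}v_iv_j)\big)$. By \eqref{eq:Xnorm},
\[
\sum_j\varphi(W_{ij}^2a_ia_j)=\sum_j\varphi_K(X_{ij}a_ia_j)+a_ig+O(N^{-1}).
\]
Hence $a=\cT(a)+Rd+O(N^{-1})$ entrywise. On the other hand, $\cT(x)-x$ is a combination of bounded norm in which every diagram has more than $K$ edges. By (D1), it is $O(N^{-10})$. Subtracting the two equations, we get
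\begin{equation}\label{eq:y}
y=\cA y+Q+Rd+O(N^{-1}),
\end{equation}
where $\cA$ is the derivative of $\cT$ at $x$ and $Q$ is the Taylor remainder. Explicitly,
\begin{gather*}
(\cA v)_i=R_i\sum_j\varphi_K'(X_{ij}x_ix_j)X_{ij}(x_jv_i+x_iv_j),\\
Q_i=R_iy_i(Xy)_i+O\Big(\sum_jX_{ij}^2(|y_i|^2+|y_j|^2)\Big).
\end{gather*}
We have $\|Xx\|_\infty\prec1/q$ by (D1), and $\|y\|_\infty\lesssim1$. Together with \eqref{eq:Xnorm}, this gives
\[
\|\cA\|\prec1/q,\qquad\|Q\|_2\prec\|y\|_2/q,\qquad\|Q\|_1\prec\|y\|_2^2/q .
\]
Now \eqref{eq:d} and \eqref{eq:y} yield
\begin{equation}\label{eq:y2}
\|y\|_2\prec\Theta^{1/2}+N^{-1},\qquad\|y-R^2Z\|_2\prec\psi^{1/2}\Theta^{1/2}+N^{-1}.
\end{equation}

The transpose $\cA^{\mathsf t}$ maps one-root combinations to one-root combinations. It adds at least one edge, increases the size by $O(\cL^2)$, and multiplies $\tn\cdot$ by $O(1/\cL)$. Hence $u=\sum_{n=0}^K(\cA^{\mathsf t})^nb$ satisfies $\tn u\lesssim1$, $\|u-b\|_\infty\prec1/q$, and $u-\cA^{\mathsf t}u=b+O(N^{-10})$. Pairing \eqref{eq:y} with $u$ gives
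\[
P_b=\av{by}=\av{uRd}+O_\prec(\Theta/q+N^{-1}).
\]
We insert the first formula of \eqref{eq:d}, and use
\[
a_i\varphi'(W_{ij}^2a_ia_j)=x_i\varphi_K'(W_{ij}^2x_ix_j)+y_i+O\big(W_{ij}^2(|y_i|+|y_j|)+N^{-10}\big).
\]
The first term produces $\cS$ with $f_{ij}=u_iR_ix_i\varphi_K'\big((X_{ij}+N^{-1})x_ix_j\big)$, and this $f$ has the stated properties by (D1). The second term produces $\av{uRyZ}$. The error term contributes $O_\prec(\Theta^{1/2}\|y\|_2/q+N^{-1})$. Finally, \eqref{eq:apriori} and \eqref{eq:y2} allow us to replace $\av{uRyZ}-\av{uRa^2T}$ by $\av{bR^3(Z^2-T)}$ within the stated error.
\end{proof}

\subsection{Terms from the odd cumulants}
For a two-root combination $f$, define
\[
\cU(f)=\frac1{N^2}\sum_{i\ne j}t_{ij}f_{ij}.
\]
The bounds \eqref{eq:t} only give $|\cU(f)|\prec\tn f\min\{\Psi,(N\eta)^{-1}\}$, which is too large near the edge. To improve this, we use the decomposition
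\begin{equation}\label{eq:split}
\pd_{ik}^l(f_{ij}\Phi)=(D_{ik}^lf_{ij})\Phi+Y^{(l)}_{ijk},
\end{equation}
where $Y^{(l)}$ collects the terms in which some derivative falls on $\Phi$ or on $\omega$. Each such term is a product of one factor $\pd_\omega^nD_{ik}^{l'}f_{ij}$, of $\Phi$ or one of its derivatives, and of $n$ derivatives of $g$. By \eqref{eq:schur}, (D1), (D3) and Lemma \ref{lem:V},
\begin{equation}\label{eq:Ybound}
\|Y^{(l)}\|_\gamma\le\cL^{Cl}\tn f\,(M_1+\Psi^2M_0).
\end{equation}
This holds when $k=j$ and $Y^{(l)}$ is viewed as a matrix in $(i,j)$. It also holds when $i$ is fixed and $Y^{(l)}$ is viewed as a matrix in $(k,j)$. In the latter case, the factors $W_{ik}$, $\pd_{ik}^{l'}g$ and $\pd_{ik}^{l'}\Phi$ depend only on $k$.

\begin{lemma}\label{lem:U}
If $f$ has size $O(\cL^3)$, then $|\E[\cU(f)\Phi]|\prec\tn f\,\mathfrak E$.
\end{lemma}

\begin{proof}
We may assume that $\tn f=1$. We insert the definition of $t_{ij}$ and apply \eqref{eq:cum} to $W_{ik}$. Since $G^{(i)}$ does not depend on this entry,
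\[
\E[\cU(f)\Phi]=\sum_{l=1}^\ell\frac{N\cC_{l+1}}{l!}\cdot\frac1{N^3}\sum_{i,j,k\text{ distinct}}\E\big[G^{(i)}_{kj}\,\pd_{ik}^l(f_{ij}\Phi)\big].
\]
The coefficients are at most $\cL^{Cl}q^{1-l}$, so the factors $\cL^{Cl}$ below can be summed over $l$. We use \eqref{eq:split}.

For the terms $Y^{(l)}$, fix $i$ and apply \eqref{eq:schur} and \eqref{eq:Ybound} to the sum over $(k,j)$. As $\|G^{(i)}\|\le1/\eta$, these terms contribute $O_\prec(\mathfrak E)$.

For odd $l$, the derivative $D_{ik}^lf_{ij}$ contains a factor $W_{ik}$. By the Cauchy--Schwarz inequality,
\[
\frac1{N^3}\sum_{i,j,k}|G^{(i)}_{kj}||W_{ik}|\prec N^{-1/2}\Psi\le\Psi^2 .
\]
So these terms also contribute $O_\prec(\mathfrak E)$.

The terms with even $l$ add up to $N^{-3}\sum\E[G^{(i)}_{kj}\hat f_{ijk}\Phi]$, where $\hat f$ is a three-root combination with $\tn{\hat f}\prec1/q$. By \eqref{eq:res}, replacing $G^{(i)}_{kj}$ with $G_{kj}$ costs $N^{-3}\sum|G_{ki}||G_{ij}|\prec\Psi^2$. Restoring the terms with $i\in\{j,k\}$ costs $O(1/N)$. We are left with
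\[
\frac1{N^2}\sum_{k\ne j}G_{kj}\check f_{kj},\qquad\check f_{kj}=\frac1N\sum_i\hat f_{ijk}.
\]
Now insert \eqref{eq:key} for $G_{kj}$. By \eqref{eq:schur}, the part containing $W_{kj}$ is $O_\prec(\|W\|/N)$. In the other part, we replace $a_k$ by $x_k$. This costs
\[
\frac1{N^2}\sum_{k,j}|y_k||t_{kj}|\prec\|y\|_2\Psi\prec\Theta+\Psi^2,
\]
which contributes $O_\prec(\mathfrak E)$ by \eqref{eq:Theta}. With $f'_{kj}=-x_k\check f_{kj}$, we have shown that
\[
\E[\cU(f)\Phi]=\E[\cU(f')\Phi]+O_\prec(\tn f\,\mathfrak E),\qquad\tn{f'}\le\frac{\cL^C}q\tn f .
\]
The size has increased by $O(\cL^2)$. The test function is unchanged, and the constants are the same for all $f$ of size at most $\cL^4/2$. After $K$ iterations, the errors form a geometric series and the remaining combination has norm at most $1/N$. Its contribution is $O_\prec(\mathfrak E)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
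By \eqref{eq:Theta}, the error term in Lemma \ref{lem:lin} can be included in $\cE$. We treat the other two terms in turn.

Since $t_{ij}$ does not depend on $W_{ij}$, the expansion \eqref{eq:cum} gives
\[
\E[\cS\Phi]=\sum_{l=1}^\ell\frac{N\cC_{l+1}}{l!}\cdot\frac1{N^2}\sum_{i\ne j}\E\big[t_{ij}\,\pd_{ij}^l(f_{ij}\Phi)\big].
\]
Apply \eqref{eq:split} with $k=j$. For odd $l$, the terms $D_{ij}^lf_{ij}$ contribute $O_\prec(\E_\cG[N^{-1/2}\Psi M_0])$, because
\[
N^{-2}\|t\|_{\rm HS}\|W\|_{\rm HS}\prec N^{-1/2}\Psi .
\]
For even $l$, they contribute $O_\prec(\mathfrak E/q)$ by Lemma \ref{lem:U}. The terms $Y^{(l)}$ with $l\ge2$ contribute $O_\prec(\mathfrak E/q)$ by \eqref{eq:schur}, \eqref{eq:t} and \eqref{eq:Ybound}. It remains to consider
\[
Y^{(1)}=f_{ij}\,\pd_{ij}\Phi+(\pd_\omega f_{ij})(\pd_{ij}g)\Phi .
\]
By \eqref{eq:schur}, the second part contributes $O_\prec(\E_\cG[\Psi^2M_0]/(N\eta))$. In the first part, we successively replace $t$ by $-a^{-1}G^\circ$, $f_{ij}$ by $b_iR_i^2$, and $R_i^2/a_i$ by $R_i$. By \eqref{eq:schur}, \eqref{eq:apriori} and \eqref{eq:t}, this costs $O_\prec((\eta+\psi^{1/2})M_1/(N\eta))$. The result is the second term on the right-hand side of \eqref{eq:main}.

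Next, consider $\E[b_iR_i^3(Z_i^2-T_i)\Phi]$. We replace $R_i^3\Phi$ by $R_i(z+g^{(i)})^3\Phi^{[i]}$, integrate over row $i$ using \eqref{eq:Ei}, and undo the replacement. The two factors differ by $O_\prec(M_1+M_0/(N\eta))$. By \eqref{eq:Theta}, the total cost is
\[
O_\prec\big(\E_\cG[\Psi^2M_1+\Psi^2M_0/(N\eta)]\big),
\]
which can be included in $\cE$. Finally, differentiating $g-g^{(i)}=(G^2)_{ii}/(NG_{ii})$ in $z$ gives
\[
\E_i(Z_i^2-T_i)=\frac{\pd_zg^{(i)}}N+O\Big(\frac1N\Big)=\frac{\av{G^2}}N+O_\prec\Big(\frac{\Psi^2}{N\eta}+\frac1N\Big).
\]
Averaging over $i$ produces the first term on the right-hand side of \eqref{eq:main}.\qed

\section{Proof of local laws}\label{sec:local}

\subsection{The self-consistent equation}
The edge fluctuates on a scale that can exceed $\eta$, so we work with random control parameters. Put
\[
\theta_1=\big((\Im g)^2+\eta+(N\eta)^{-2}\big)^{1/2},\qquad\theta_2=\big(\theta_1^2+|1-F'(\omega)|^2\big)^{1/2}.
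\]

\begin{lemma}\label{lem:sce}
With high probability, for all $z\in\cD$,
\[
|P|\prec\frac{\sqrt{\theta_1\theta_2}}{N\eta},\qquad|P_b|\prec\frac{\sqrt{\theta_1}}{N\eta}.
\]
\end{lemma}

\begin{proof}
Fix $z$. For the first bound take $b=\mathbf 1$ and $\theta=\sqrt{\theta_1\theta_2}$. For the second take $\theta=\sqrt{\theta_1}$. On $\cG$ we have
\[
(N\eta)^{-1}\le\theta_1\lesssim\theta\lesssim1,\qquad\Psi^2\lesssim\frac{\theta_1}{N\eta},\qquad\frac1N\le\frac{\theta_1^2}{N\eta}.
\]
Hence Lemma \ref{lem:V} gives $P_b\in\cV(\theta^2/(N\eta))$ in both cases. The derivatives of order $n$ of $1/\theta$, as a function of $\Im g$ and $F'(\omega)$, are at most $n!\,C^n\theta^{-1}\theta_1^{-n}$. Thus $1/\theta\in\cV((\theta N\eta)^{-1})$. In particular $\theta$ is stable, and
\[
Y:=\frac{N\eta P_b}\theta\in\cV\Big(\theta+\frac{|Y|}{N\eta}\Big).
\]

Let $r=\lceil\cL\rceil$. Choose $S=\cL^C$ so large that $|Y-Y^{[i]}|\le(S+|Y|)/(4r)$ on $\cG$. This is possible because $N\eta\ge\cL^{C_0}$. Define
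\[
\Phi=\frac{N\eta}\theta Y^{r-1}\overline Y^r,\qquad M_0=\frac{N\eta}\theta(S+|Y|)^{2r-1},\qquad M_1=\theta M_0 .
\]
Then $M_0$ and $M_1$ are stable. Since $\theta+|Y|/(N\eta)\lesssim\theta(S+|Y|)$, the chain rule gives $\Phi\in\cV(M_1)$. By \eqref{eq:crude},
\[
\E|Y|^{2r}=\E[P_b\Phi]\le\cL^C\,\E(S+|Y|)^{2r-1}.
\]
Hence $Y_r=(\E|Y|^{2r})^{1/2r}$ satisfies $Y_r^{2r}\le\cL^C(S+Y_r)^{2r-1}$. Either $Y_r\le rS$, or the right-hand side is at most $e^2\cL^CY_r^{2r-1}$. In both cases $Y_r\prec1$. By Markov's inequality, $|Y|\le\cL Y_r$ outside an event of probability $\cL^{-2r}$. On $\cG$, the function $Y$ is $N^C$-Lipschitz in $z$, so a union bound over a net completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:local} and \ref{thm:LY}}
We work on the intersection of $\cG$ with the event of Lemma \ref{lem:sce}. The remaining arguments are deterministic.

We first apply Lemma \ref{lem:stab} to $F$ with $\omega=z+g$. Then $\Lambda=|g-\wt m|$ and $J(\omega)-z=P$. By Lemma \ref{lem:measure}(2),
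\begin{equation}\label{eq:thetas}
\theta_1\lesssim\Im\wt m+\Lambda+\sqrt\eta+(N\eta)^{-1},\qquad\theta_2\lesssim\alpha+\Lambda+(N\eta)^{-1}.
\end{equation}
So the hypothesis of Lemma \ref{lem:stab}(2) holds with $\beta=\cL^C/(N\eta)$, and $|g-\wt m|\prec(N\eta)^{-1}$. Since $\av{bx(\cdot)}$ has a bounded derivative on $U_{\varpi/2}$, the bound on $P_b$ completes the proof of Theorem \ref{thm:local}.

Next we apply Lemma \ref{lem:stab} to the regular function $F_\LY$, with $\omega=z+\wt m(z)$. Now $\Lambda=|\wt m-m_\LY|$, and $\alpha$ refers to the edges of $m_\LY$. By \eqref{eq:Fexp},
\[
\omega-F_\LY(\omega)-z=F(\omega)-F_\LY(\omega)=s^{(4)}q^{-2}\av{R^3}\big(\av{R^2}-1\big)+O_\prec(q^{-4}+N^{-1/2}q^{-1}).
\]
Lemma \ref{lem:measure}(2) gives $|\av{R^2}-1|\lesssim\alpha+\Lambda+q^{-2}$. Moreover,
\[
N^{-1/2}q^{-1}=\sqrt\eta\,\big(q^{-2}(N\eta)^{-1}\big)^{1/2}\le\alpha\big(q^{-2}+(N\eta)^{-1}\big).
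\]
The hypothesis therefore holds with $\beta=\cL^C(q^{-2}+(N\eta)^{-1})$. This bounds $|\wt m-m_\LY|$, and Theorem \ref{thm:LY} follows from Theorem \ref{thm:local}.\qed

\section{Eigenvalue behaviors}\label{sec:eig}

\subsection{Proof of Theorem \ref{thm:rigid}}
We stay on the same event. Let $\eta=N^{-2/3}$, and let $E\in[-E_0,E_0]$ lie outside $[\wt L_-,\wt L_+]$ with $\kappa\ge\cL^{C_2}N^{-2/3}$. Theorem \ref{thm:local} gives $\Lambda\prec N^{-1/3}$, and $\Im\wt m\lesssim\cL^{-C_2/2}N^{-1/3}$. By \eqref{eq:thetas}, we have $\theta_1\prec N^{-1/3}$ and $\theta_2\prec\alpha$. For large $C_2$, Lemma \ref{lem:stab}(1) and Lemma \ref{lem:sce} give
\[
\Lambda\lesssim\frac{|P|}\alpha\le\cL^CN^{-1/3}\Big(\frac{N^{-1/3}}\alpha\Big)^{1/2}\le\cL^{C-C_2/4}N^{-1/3}.
\]
Hence $\Im g<N^{-1/3}=(N\eta)^{-1}$ if $C_2$ is large enough, and $E$ is not an eigenvalue. Since $\|H\|\le E_0-2$, we obtain
\begin{equation}\label{eq:noout}
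\wt L_--\cL^{C_2}N^{-2/3}\le\mu_1\le\mu_N\le\wt L_++\cL^{C_2}N^{-2/3},
\end{equation}
with $C_2$ independent of $C_0$.

By the Helffer--Sj\"ostrand formula, Theorem \ref{thm:local} implies
\[
\sup_E\big|\#\{k:\mu_k\le E\}-N\wt\rho((-\infty,E])\big|\le\cL^{C+C_0}.
\]
Together with \eqref{eq:noout} and the square-root behavior of $\wt\rho$, this gives the theorem. These last two steps are the usual deterministic ones \cite[Sections 8 and 9]{BK}, applied to each realization of $\wt\rho$.\qed

\subsection{Loop equations at the edge}
We use the following case of \cite[Theorem 1.12]{BH}.

\begin{theorem}[Bourgade--Huang]\label{thm:BH}
Let $s(w)=c_N+\sum_{k=1}^N(\xi_k-w)^{-1}$, where $c_N$ and the $\xi_k$ are real random variables, and suppose that $s(w)$ has finite moments of all orders. For $w_1,\dots,w_p\in\C\setminus\R$, write $s_j=s(w_j)$ and
\[
\Delta_p=\big(s'(w_1)+s_1^2-w_1\big)\prod_{j=2}^ps_j+2\sum_{j=2}^p\pd_{w_j}\Big(\frac{s_1-s_j}{w_1-w_j}\Big)\prod_{\substack{l=2\\l\ne j}}^ps_l .
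\]
Suppose that, for every $p\ge1$ and uniformly on compact subsets of $\C\setminus\R$,
\[
|\E\Delta_p|=o(1)\big(1+\E\max_j|s_j|^{p+1}\big).
\]
Then $\sum_k\delta_{\xi_k}$ converges in distribution, in the vague topology, to the $\mathrm{Airy}_1$ point process.
\end{theorem}

Let $\omega_*$ be the upper critical point for $\bar F$, and put $L'=\omega_*-F(\omega_*)$. This is a polynomial in $W$. By \eqref{eq:Fexp} and Lemma \ref{lem:measure}(3),
\begin{equation}\label{eq:Lprime}
\omega_*=\omega_e+O_\prec(q^{-2}),\qquad\wt L_+=L'+O_\prec(N^{-1}),\qquad L'-L=-\av{x^{(1)}(\omega_*)}+O_\prec(N^{-1/2}q^{-2}).
\end{equation}
Define
\[
z(w)=L'+A^{1/3}N^{-2/3}w,\qquad s(w)=A^{1/3}N^{1/3}\big(g(z(w))-F(\omega_*)\big).
\]
This $s$ has the form required in Theorem \ref{thm:BH}, with $\xi_k=A^{-1/3}N^{2/3}(\mu_k-L')$. To prove independence from $L'$, we also introduce the weight
\[
\Upsilon=2+\cos\big(\tau N^{2/3}(L'-L)+\tau'\big),
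\]
where $\tau=\tau_N$ and $\tau'$ are real and bounded.

\begin{lemma}\label{lem:loop}
Fix $p\ge1$. Uniformly in $|w_j|\le\cL^{C_2+1}$ and $|\Im w_j|\ge1/\cL$, we have $|s_j|\prec1$ with high probability, and
\[
|\E[\Upsilon\Delta_p]|\le\epsilon_N\,\E\prod_{j=2}^p(1+|s_j|),\qquad\epsilon_N=\cL^C\big(q^{-1/2}+N^{-1/12}\big).
\]
The constant $C$ does not depend on $p$.
\end{lemma}

\begin{proof}
By conjugation, we may assume that $\Im w_1>0$. Write $z_j=z(w_j)$ and
\[
\Phi=\Upsilon\prod_{j\ge2}s_j,\qquad M=\prod_{j\ge2}(1+|s_j|).
\]
Constants depending on $p$ or $\tau$ are absorbed into powers of $\cL$ that do not depend on them. Let $\mathbb D_j$ be the disc of radius $|\Im z_j|/2$ around $z_j$. By Theorem \ref{thm:local} and Lemma \ref{lem:measure}, with high probability,
\begin{equation}\label{eq:window}
|z+g(z)-\omega_*|\prec N^{-1/3}\qquad\text{on }\textstyle\bigcup_j\mathbb D_j .
\end{equation}
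Since $\omega_*=L'+F(\omega_*)$, this gives $|s_j|\prec1$. On $\cG$ all quantities below are at most $N^{Cp}$, so we may ignore the failure of any high probability event.

\emph{Step 1: the test function.} We have $\Psi^2(z_j)\prec N^{-2/3}(1+|s_j|)$ on $\cG$, and by Harnack's inequality the same bound holds on $\mathbb D_j$. By Lemma \ref{lem:V} and (D3), $L'\in\cV(1/N)$ and $|\pd_{ik}L'|\prec|W_{ik}|/N$. The spectral theorem gives $|\pd_z^ng|\le n!\,N\Psi^2\eta^{1-n}$ for $n\ge1$. Mixed derivatives in $z$ and $W$ are bounded by Lemma \ref{lem:V} and Cauchy's estimates on $\mathbb D_j$. Each derivative in $z$ comes with a derivative of $L'$, and $(N\eta)^{-1}\prec N^{-1/3}$. Hence
\[
s_j\in\cV\big(N^{-1/3}(1+|s_j|)\big),\qquad\Phi\in\cV(N^{-1/3}M),
\]
and $M$ is stable.

\emph{Step 2: the random spectral parameter.} Let $r=\Im z_1/2$, which is deterministic. Put $\chi_z=r^{-2}\chi(|z-z_1|/r)$, where $\chi(t)$ is a multiple of $\exp(-1/(1-t^2))\mathbf 1_{|t|<1}$ and $\int\chi_z\,d^2z=1$. The derivatives of $\chi$ of order $n$ are at most $(Cn)^{Cn}$. For each deterministic $z$ with $|\Re z|\le E_0$ and $|\Im z-\Im z_1|\le r$, we apply Proposition \ref{prop:main} to $b=\mathbf 1$ and the test function $\chi_z\Phi$. As majorants we take
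\[
M_0=Cr^{-2}(1+|z-z_1|/r)^{-10}M,\qquad M_1=N^{-1/3}M_0 .
\]
We then integrate over $z$. For these $z$ we have $\Im g(z)\lesssim(1+|z-z_1|/r)^2\Im g(z_1)$ and $\psi\prec q^{-1}+N^{-1/6}$. Therefore the integral of $\cE$ is $O(N^{-2/3}\epsilon_N\E M)$.

In the last sum of \eqref{eq:main}, consider the derivatives that fall on $L'$, either in $\chi_z$ or in $\Phi$. They contribute at most
\[
\cL^CN^{2/3}M\cdot\frac1{N^3}\sum_{i,k}|G_{ik}||W_{ik}|\prec N^{-5/6}M .
\]
The other derivatives are $\pd_{ik}g(z_j)=-2(G(z_j)^2)_{ik}/N$. Adding the terms with $i=k$ to the sum costs $O_\prec(M/N)$. The functions $P$, $R(z+g)$ and $G$ are analytic in $z\in\C^+$, so integration against $\chi_z$ evaluates them at $z_1$. With $R=R(z_1+g(z_1))$, we obtain
\begin{equation}\label{eq:preloop}
\begin{split}
\E[P(z_1)\Phi]={}&\frac1N\E\big[\av{R^3}g'(z_1)\Phi\big]+\frac{2A^{1/3}}{N^{5/3}}\sum_{j\ge2}\E\Big[\Upsilon\av{RG(z_1)G(z_j)^2}\prod_{l\ge2,\,l\ne j}s_l\Big]\\
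&+O(N^{-2/3}\epsilon_N\E M).
\end{split}
\end{equation}

\emph{Step 3: evaluation of the terms.} By \eqref{eq:Fexp} and \eqref{eq:Lprime}, the function $J=\omega-F$ satisfies
\[
J(\omega_*)=L',\qquad J'(\omega_*)\prec N^{-1/2},\qquad J''(\omega_*)=2A+O_\prec(1/q).
\]
Also $z_1+g(z_1)-\omega_*=A^{-1/3}N^{-1/3}s_1+O_\prec(N^{-2/3})$. Taylor's formula and \eqref{eq:window} give
\[
P(z_1)=\frac{A^{1/3}}{N^{2/3}}\big(s_1^2-w_1+O(\epsilon_N)\big),\qquad\frac{\av{R^3}g'(z_1)}N=-\frac{A^{1/3}}{N^{2/3}}\big(s'(w_1)+O(\epsilon_N)\big).
\]

Let $b=R(\omega_*)$, which is real, deterministic and bounded. Replacing $R$ by $b$ in $\av{RG(z_1)G(z_j)^2}$ costs at most $\|R-b\|_\infty\|G(z_1)\|\av{|G(z_j)|^2}\prec N^{2/3}$. On the discs $\mathbb D_j$, Lemma \ref{lem:sce} gives $P_b\prec N^{-1/2}$. Expanding $\av{bx(\cdot)}$ at $\omega_*$, where its derivative is $-A+O_\prec(1/q)$, we find
\[
\av{bG(z)}=c'-Ag(z)+O(\epsilon_NN^{-1/3})
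\]
on these discs, with a real $c'$ that does not depend on $z$. The operation
\[
h\longmapsto\pd_{z_j}\frac{h(z_1)-h(z_j)}{z_1-z_j}
\]
annihilates constants and maps $\av{bG}$ to $\av{bG(z_1)G(z_j)^2}$. By Cauchy's estimates, its value is at most $\cL^CN^{4/3}$ times the supremum of $|h|$ over the discs. Therefore
\[
\av{RG(z_1)G(z_j)^2}=-N\Big(\pd_{w_j}\frac{s_1-s_j}{w_1-w_j}+O(\epsilon_N)\Big).
\]
Inserting the three formulas into \eqref{eq:preloop} and dividing by $A^{1/3}N^{-2/3}$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TW}}
For large $C_0$ we have $\epsilon_N\to0$. By Lemma \ref{lem:loop}, Theorem \ref{thm:BH} applies under the probability measure with density $\Upsilon/\E\Upsilon$. So $\sum_k\delta_{\xi_k}$ converges to the $\mathrm{Airy}_1$ process under this measure.

It remains to show that no point escapes to $+\infty$. We use the moment argument of \cite{BMP}. Let $w=E+\ii$ with $1\le E\le\cL^{C_2+1}/2$, and put $s=s(w)$ and $Q=s^2-w$. The expression $Q\overline Q^2$ is a polynomial of degree six in $s(w)$ and $s(\bar w)$, with coefficients $O_\prec(1)$. We apply Lemma \ref{lem:loop} to its monomials, with $\Upsilon$ constant. Since $p\le7$, the total error is $\cL^C\epsilon_N=o(1)$. The derivative $s'(w)$ and the derivatives of the difference quotients are bounded by $\sum_k|\xi_k-w|^{-2}=\Im s$. Hence
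\[
\E|Q|^4\lesssim1+\E\big[|Q|^3\Im s+|Q|^2|s|\Im s\big].
\]
From $s^2=w+Q$ we get $2|\Re s|\Im s\le1+|Q|$ and $(\Im s)^2\le1+|Q|$. In particular, $|s|\Im s\lesssim1+|Q|$. It follows that $\E|Q|^4\lesssim1$.

If some $\xi_k$ lies within distance one of $E$, then $\Im s\ge1/2$. In that case $E\le|s|^2+|Q|\lesssim(1+|Q|)^2$. So this event has probability $O(E^{-2})$. Summing over integers $E\ge S$, and using \eqref{eq:noout} for larger $E$, we obtain
\[
\mathbb P(\xi_N\ge S)\lesssim S^{-1}+o(1).
\]
Since $1\le\Upsilon\le3$, the same bound holds under the weighted measure. Thus the $k$ largest points converge jointly under it. Taking $\Upsilon$ constant and using \eqref{eq:Lprime} proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:three}}
First let $V$ be deterministic. We have just shown that $\xi_N$ converges to $\xi$ under each weighted measure. Taking linear combinations of the weights $\Upsilon$, we get
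\begin{equation}\label{eq:indep}
\E\exp\big(\ii t\xi_N+\ii\tau N^{2/3}(L'-L)\big)-\E e^{\ii t\xi}\;\E\exp\big(\ii\tau N^{2/3}(L'-L)\big)\longrightarrow0
\end{equation}
for all bounded real sequences $t$ and $\tau$. By \eqref{eq:Lprime}, the difference $L'-L$ equals
\[
-\frac1N\sum_{i<j}X_{ij}\big(R_i^2R_j+R_iR_j^2\big)(\omega_*)
\]
up to an error $o(\sigma_W)$, with high probability. This is a sum of independent centered variables. Its variance is $\E X_{12}^2\,(A^2+B+o(1))=\sigma_W^2+o(\sigma^2)$. The sum of the fourth moments is $O(N^{-3}q^{-6})=o(\sigma_W^4)$, so Lyapunov's central limit theorem applies. Now $\mu_N-L=\sigma_{\rm TW}\xi_N+(L'-L)$ and $\sigma\gtrsim N^{-2/3}$. By \eqref{eq:indep}, the characteristic functions of the two variables in the theorem differ by $o(1)$. The second family of laws is tight, so this proves the claim.

Now let $V$ be random. With high probability it satisfies Assumption \ref{ass:V} with $\varpi/2$, and its empirical constants \eqref{eq:A} are within $o(1)$ of the averaged ones. Let $L_V$ be the upper edge for $\bar F_V=\E[F\,|\,V]$. The argument above applies along every sequence of such $V$, also with the larger normalization $\sigma$. Thus, with high probability,
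\[
\E\big[e^{\ii t(\mu_N-L_V)/\sigma}\,\big|\,V\big]=\E e^{\ii t(\sigma_{\rm TW}\xi+\sigma_W\zeta)/\sigma}+o(1).
\]
Resampling one $V_i$ changes $R_i$ by $O(\lambda)$, and affects only the labelings that use $i$. By the counting in Lemma \ref{lem:diag}, it changes $\bar F_V-\av R$ by $O_\prec(\lambda/(Nq))$. McDiarmid's inequality gives, with high probability and uniformly in $\omega$,
\[
\bar F_V-\bar F=\av R-\E\av R+O_\prec(\lambda N^{-1/2}q^{-1}),\qquad\av R-\E\av R\prec\lambda N^{-1/2}.
\]
By Lemma \ref{lem:measure}(3),
\[
L_V-L=\E\av{R(\omega_*)}-\av{R(\omega_*)}+o(\sigma).
\]
This is a sum of i.i.d.\ centered terms of size $O(\lambda/N)$, with total variance $\sigma_V^2(1+o(1))$. The central limit theorem supplies the independent term $\sigma_V\zeta'$.\qed

\appendix

\section{Stability of the equilibrium measures}\label{app:stab}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
We adapt the conformal mapping argument of Biane \cite{Bi}. Put $h=\Im F/\Im\omega$, extended by $F'$ on the real axis, and $h_0=\av{|R|^2}$. By Cauchy's estimates, $h-h_0$ and its gradient are $O(\epsilon_0)$ on $U_{\varpi/2}$.

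Consider a ray leaving $I$ in a normal direction, parametrized by $r=\dist(\omega,I)$. Along it, $h_0\ge1+\varpi$ for $r\le\varpi$, $h_0\le r^{-2}$, and $\pd_rh_0\le-c$ for $\varpi/2\le r\le2$. Hence, within $U_{\varpi/2}$, the set $\{h=1\}$ is a Jordan curve surrounding $I$ and contained in $\{\varpi<r<2\}$. It meets $\R$ at two points $\omega_\pm$, and $|\nabla h|\asymp1$ on it. Let $\Omega$ be the part of its exterior that lies in $\C^+$.

We have $\Im J=(1-h)\Im\omega$. So $J$ maps $\Omega$ into $\C^+$ and $\pd\Omega$ into $\R$. On the real part of $\pd\Omega$ we have $J'=1-h$, and on the curved part $|J'|=|\nabla h|\Im\omega$. Thus $J'$ vanishes on $\pd\Omega$ only at $\omega_\pm$, and $J$ increases along the positively oriented boundary. Since $J(\omega)\sim\omega$ at infinity, the argument principle shows that $J:\Omega\to\C^+$ is conformal. It extends to a homeomorphism of the closures.

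Let $\omega_F$ be the inverse map. Then $m_F=\omega_F-z=F(\omega_F)$ is bounded and continuous up to $\R$, and $m_F\sim-1/z$ at infinity. Its imaginary part on $\R$ equals $\Im\omega_F$, which is positive on $(L_-,L_+)$ and zero elsewhere. By Cauchy's formula, $m_F$ is the Stieltjes transform of the probability density $\Im\omega_F/\pi$. Also $|L_\pm|\le|\omega_\pm|+|F(\omega_\pm)|\le E_0-2$.

For real $\omega$ with $\varpi\le r\le2$, all $R_i$ have the same sign. So $J''=-2\av{R^3}+O(\epsilon_0)$ is positive to the right of $I$, negative to the left, and of order one. This proves (3). It also gives $J-L_\pm=\frac12J''(\omega_\pm)(\omega-\omega_\pm)^2(1+O(|\omega-\omega_\pm|))$. Inverting this relation gives the bounds on $\omega_F$, $J'$, $J''$ and the density near the edges.

On a bounded part of $\overline\Omega$ we have
\[
\Re J'=1-h_0+2(\Im\omega)^2\av{|R|^4}+O(\epsilon_0)\ge(1-h)+c(\Im\omega)^2-C\epsilon_0 .
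\]
For small $\epsilon_0$, this is bounded below outside fixed neighborhoods of $\omega_\pm$. On the curve, $\Im\omega$ is also bounded below outside these neighborhoods. This gives the estimates away from the edges. The bounds on $\Im m_F$ follow by integrating the density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
For $\Lambda\le c_0$, Taylor's formula gives
\[
P=J'(\omega_F)(\omega-\omega_F)+\tfrac12J''(\omega_F)(\omega-\omega_F)^2+O(\Lambda^3).
\]
By Lemma \ref{lem:measure}(2), this proves (1). It also shows that $|P|\gtrsim\Lambda^2$ when $C\alpha\le\Lambda\le c_0$.

We turn to (2). The function $F$ is $\frac12$-Lipschitz on $\{\Im\omega\ge3\}$. At $\eta=3$ we therefore have $\Lambda\le2|P|$, and hence $\Lambda\lesssim\beta$. Let $C'$ be a large constant. The set where $\alpha\ge C'\beta$ is an interval containing $3$. On it, $\Lambda\le c_0\min\{\alpha,1\}$ implies $\Lambda\le C\beta\le\frac12c_0\min\{\alpha,1\}$, by (1). On the remaining interval, $\Lambda\le c_0$ implies either $\Lambda\le C\alpha$ or $\Lambda^2\lesssim\beta(\Lambda+\beta)$. In both cases $\Lambda\lesssim\beta$, and so $\Lambda\le c_0/2$. The claim follows by continuity.
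\end{proof}

\section{Proof of the weak local law}\label{app:weak}

We follow the Schur complement method of \cite{EKYY1,LS13}. Markov's inequality with a moment of order $\cL^{11}$ gives the bound on the entries of $W$. After truncating the entries at that level, $\|W\|\le5$ follows from \cite[Corollary 3.12 and Remark 3.13]{BvH}.

Let $v$ be a vector and $M$ a symmetric matrix, both independent of row $i$. Rosenthal's inequality, with moments of order $\cL^{11}$, gives
\begin{gather*}
\sum_kW_{ik}v_k\prec\frac{\|v\|_\infty}q+\|v\|_2,\qquad\sum_kX_{ik}v_k\prec\frac{\|v\|_\infty}q,\\
\sum_{k\ne l}W_{ik}M_{kl}W_{li}\prec\frac{\max_{kl}|M_{kl}|}q+\max_k\Big(\frac1N\sum_l|M_{kl}|^2\Big)^{1/2},
\end{gather*}
each with probability at least $1-e^{-\cL^{11}}$. The third bound is obtained by decoupling \cite[Theorem 3.1.1]{dlPG} and applying the moment form of the first bound twice.

We use these bounds for the minors $G^{(i)}$ at all points of a fine net, and extend them to all $z$ by Lipschitz continuity. Interlacing gives $|g-g^{(i)}|\lesssim(N\eta)^{-1}$. By \eqref{eq:res} and the Ward identity, we obtain an event of the required probability on which the following holds. Whenever the entries of $G$ and of all the $G^{(i)}$ are $O(1)$,
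\begin{equation}\label{eq:weakloc}
\max_{i\ne j}|G_{ij}|+\max_i\big|G_{ii}^{-1}-(V_i-z-g)\big|\le\cL^C\psi .
\end{equation}

Put $\Lambda_0=\max_{ij}|G_{ij}-\delta_{ij}R_i(\omega_0)|$, and let $c$ be a small constant. If $\eta=3$ or $\Lambda_0\le c$, then those entries are $O(1)$ and $|V_i-z-g|\asymp1$. So \eqref{eq:weakloc} gives $|G_{ii}-R_i(z+g)|\prec\psi$, and hence $|g-\av{R(z+g)}|\le\beta^2$ with $\beta=\cL^C\psi^{1/2}$. Choose $C_1$ so that $\beta\le\cL^{-2}$ for $\eta\ge\cL^{C_1}/N$.

Fix $E$ and apply Lemma \ref{lem:stab}(2) with $F=\av R$. It shows first that $\Lambda_0\lesssim\beta$ at $\eta=3$. It then shows that $\Lambda_0\lesssim\beta$ on every interval $[\eta_0,3]$ on which $\Lambda_0\le c$. Since $\Lambda_0$ is continuous and $\beta=o(1)$, the bound holds down to $\eta=\cL^{C_1}/N$.\qed

\end{document}
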